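# A constant Azumaya algebra with an obstructed quadratic pair

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mackall and Ruether showed that in characteristic 2 an Azumaya algebra with quadratic pair can fail to deform although the algebra itself deforms. We give a short proof of a stronger statement, in which the algebra is a constant family and the pair is explicit. The pair is adjoint to the form $z_{11}z_{22}+(1+\varepsilon)z_{12}z_{21}$. It does not lift because the line bundle in which this form takes its values does not lift.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic 2, and put $R_n=k[\varepsilon]/(\varepsilon^n)$. A subscript $R$ denotes base change from $k$ to $R$. Let $E_1,E_2$ be any two ordinary elliptic curves over $k$, and let $t\in E_2(k)$ be the point of order 2. We write $o$ for the origin of an elliptic curve. The *Igusa surface* $X$ is the free quotient
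$$\pi\colon Y=E_1\times E_2\longrightarrow X=Y/\langle\iota\rangle,\qquad \iota(x,y)=(-x,\,y+t).$$

A *quadratic triple* $(\mathcal A,\sigma,f)$ is an Azumaya algebra $\mathcal A$ with a *quadratic pair*. This consists of an orthogonal involution $\sigma$ and a linear form $f$ on the symmetric elements satisfying $f(a+\sigma(a))=\operatorname{Trd}(a)$.

### The known result

Mackall and Ruether proved that a quadratic triple lifts along a small extension whenever its algebra does, provided that the characteristic is not 2 or the degree is 2 [MR, Theorem A]. Their main theorem shows that this fails in general.

**Theorem** ([MR, Theorems B and 4.5]). *There is a quadratic triple $(\mathcal A,\sigma,f)$ of degree 4 on $X_{R_2}$ that does not lift to $X_{R_3}$, although $\mathcal A$ lifts and is unobstructed. It can be taken to be a deformation of the canonical triple on $\mathcal Q\otimes\mathcal P$, for two specific quaternion algebras $\mathcal Q,\mathcal P$ on $X$ (recalled in §4).*

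Theirs is the only proof I know of. To show that the algebra lifts, they compute $H^0(X,\mathcal Q\otimes\mathcal P)$ with fppf cocycles and compare obstruction theories by Serre duality. To show that the triple does not lift, they use the equivalence of stacks $A_1\times A_1\cong D_2$ from [GNR2], a study of the module structure of $\mathcal Q$ and $\mathcal P$, and the computation of the Picard scheme of $X$. The argument shows that one of $\mathcal Q,\mathcal P$ has an obstructed deformation, without exhibiting it.

### What is new

We use a second double cover of $X$. Since $E_1$ is ordinary, there is an étale isogeny $v\colon C\to E_1$ of degree 2, the Verschiebung. The map $v\times1\colon Z=C\times E_2\to Y$ commutes with $(x,y)\mapsto(-x,y+t)$. So it descends to an étale double cover
$$p\colon\widetilde X\to X,\qquad\text{with } \widetilde X\times_XY=Z .$$
We view $E_1$ as a curve in $X$ through $x\mapsto\pi(x,o)$. Over this curve $\pi$ is split, while $p$ is the connected cover $v$.

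**Theorem 1.** *Let $M$ and $N$ be any line bundles on $\widetilde X$ and $Y$. Put $V=p_*M$, $W=\pi_*N$ and $\mathcal A_0=\mathcal End(V)\otimes\mathcal End(W)$. Then the canonical quadratic pair on $\mathcal A_0$ extends to a pair $(\sigma,f)$ on the constant algebra $\mathcal A=\mathcal A_0\otimes_kR_2$ such that $(\mathcal A,\sigma,f)$ does not lift to $X_{R_3}$.*

The algebra $\mathcal A$ lifts along every surjection of $k$-algebras $R\to R_2$, namely to $\mathcal A_0\otimes_kR$. So all its obstructions vanish, and trivial $M$ and $N$ already give [MR, Theorem B].

The proof, in §3, consists of two short lemmas and one formula. It needs no obstruction theory, no Serre duality, no exceptional isomorphism and no result of [MR]. In §4 we check that $\mathcal Q\otimes\mathcal P$ is one of the algebras $\mathcal A_0$, which gives [MR, Theorem 4.5] exactly as stated.

Section 5 is a supplement, not used in the proof. It shows that $\mathcal Q\otimes\mathcal P$ is also unobstructed in the strongest sense: its whole deformation functor is smooth. The argument of [MR] treats only those deformations that carry a deformation of the quadratic pair.

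## 2. Standard facts on quadratic pairs

We use the basic dictionary between quadratic forms and quadratic pairs; see [KMRT, §§5.B, 23.B], [CF, §§2.7, 4.4] and [GNR1].

**(a)** Let $q\colon\mathcal E\to L$ be a quadratic form on a vector bundle of rank $2n$, with values in a line bundle. Assume that $q$ is *nonsingular*, meaning that its polar form $b$ is a perfect pairing. Then $q$ has an adjoint triple $\operatorname{Ad}(q)=(\mathcal End(\mathcal E),\sigma_q,f_q)$, compatible with base change. In a local trivialization of $L$, the involution $\sigma_q$ is adjoint to $b$, and $f_q$ is determined by
$$f_q\big(b(z,-)\,z\big)=q(z).$$
Neither depends on the trivialization.

**(b)** Étale locally, every such form is isomorphic to the hyperbolic form $h$, and every quadratic triple of degree $2n$ is isomorphic to $\operatorname{Ad}(h)$. Let $\mathrm{GO}$ be the group of similitudes of $h$, that is, of $g\in \mathrm{GL}_{2n}$ with $h\circ g=m(g)h$ for a unit $m(g)$. The automorphism sheaf of $\operatorname{Ad}(h)$ is $\mathrm{PGO}=\mathrm{GO}/\mathbb G_m$.

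Thus $q$ is described by a cocycle $(g_{ij})$ in $\mathrm{GO}$. The triple $\operatorname{Ad}(q)$ is described by its image in $\mathrm{PGO}$, and $L$ by the cocycle $(m(g_{ij}))$.

**(c)** A tensor product of two quaternion algebras has a *canonical pair* $(\sigma_0,f_0)$. The involution $\sigma_0$ is the tensor product of the two involutions $a\mapsto\operatorname{Trd}(a)-a$. The form $f_0$ is the unique one that completes $\sigma_0$ to a pair and vanishes on $a\otimes a'$ whenever $a$ and $a'$ have trace zero.

## 3. Proof of Theorem 1

**Lemma 2.** *Let $q\colon\mathcal E\to L$ be a nonsingular quadratic form of rank $2n>0$ on $X_{R_2}$. If $\operatorname{Ad}(q)$ lifts to $X_{R_3}$, then so does $L$.*

*Proof.* Trivialize the lifted triple on an étale cover of $X$ by affine schemes $U_i$. After refining the cover, the induced trivializations of $\operatorname{Ad}(q)$ come from trivializations of $q$. So $q$ is described by a cocycle $g_{ij}\in\mathrm{GO}((U_{ij})_{R_2})$ whose image in $\mathrm{PGO}$ lifts to a cocycle $\gamma_{ij}\in\mathrm{PGO}((U_{ij})_{R_3})$.

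Choose $g'_{ij}\in\mathrm{GO}((U_{ij})_{R_3})$ lifting both $g_{ij}$ and $\gamma_{ij}$. Such elements exist locally: take any preimage of $\gamma_{ij}$ and rescale it. They form a torsor under $1+\varepsilon^2\mathcal O\cong\mathcal O_{U_{ij}}$, and this torsor is trivial because $U_{ij}$ is affine.

Then $g'_{ij}g'_{jl}=c_{ijl}\,g'_{il}$ for scalars $c_{ijl}\in1+\varepsilon^2\mathcal O$. In characteristic 2,
$$m(c_{ijl})=c_{ijl}^2=1 .$$
Hence $(m(g'_{ij}))$ is a cocycle, and it defines a lift of $L$. ∎

Put $\lambda=1+\varepsilon\in R_2$, so that $\lambda^2=1$. For a class $\delta=(\delta_{ij})\in H^1_{\text{ét}}(X,\mathbb Z/2)$, let $L_\delta$ be the line bundle on $X_{R_2}$ with transition functions $\lambda^{\delta_{ij}}$. It is trivial modulo $\varepsilon$.

The next lemma is an explicit form of Igusa's discovery that the Picard scheme of $X$ is not reduced [Ig]. The mechanism is the classical one, the fixed scheme of $-1$ on a Jacobian; compare [Je] and [FMM].

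**Lemma 3.** *If $\delta|_{E_1}\neq0$, then $L_\delta$ does not lift to $X_{R_3}$.*

*Proof.* First, $L_\delta$ is nontrivial on $(E_1)_{R_2}$. Indeed, let $D\to E_1$ be the connected double cover with class $\delta|_{E_1}$. A trivialization would be a unit on $D_{R_2}$ that the deck transformation multiplies by $\lambda$. This is impossible, since $H^0(D_{R_2},\mathcal O)=R_2$.

Now suppose that $L'$ is a lift, and let $J_1=\operatorname{Pic}^0_{E_1}\cong E_1$. View $\pi^*L'$ as a family of line bundles on $E_1$. It is classified by a morphism $(E_2)_{R_3}\to J_1$ that is zero modulo $\varepsilon$. This morphism lands in an affine open subset, and $H^0((E_2)_{R_3},\mathcal O)=R_3$. So it is constant, with some value $P\in J_1(R_3)$.

The family $\iota^*\pi^*L'$ is classified by $-P$ and is isomorphic to $\pi^*L'$. Hence $2P=0$. As $J_1$ is ordinary, the identity component of $J_1[2]$ is $\mu_2$. Therefore
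$$P\in\mu_2(R_3)=\{u\in R_3: u^2=1\}=1+k\varepsilon^2 .$$
So $P$ is the identity modulo $\varepsilon^2$. This says that $L_\delta$ is trivial on $(E_1)_{R_2}$, a contradiction. ∎

*Proof of Theorem 1.* Choose an étale cover of $X$ that splits $p$ and $\pi$ and trivializes $M$ and $N$ on each sheet. Then $V$ and $W$ have monomial $2\times2$ transition matrices $G_{ij}$ and $H_{ij}$. Their underlying permutations $\alpha_{ij},\beta_{ij}\in\mathbb Z/2$ are the cocycles of $p$ and $\pi$. In particular $(\alpha+\beta)|_{E_1}\ne0$.

Write local sections of the constant bundle $(V\otimes W)_{R_2}$ as $2\times2$ matrices $z$, with transition maps $z\mapsto G_{ij}\,z\,H_{ij}^{\mathsf T}$. On each chart consider the nonsingular form
$$q(z)=z_{11}z_{22}+\lambda\,z_{12}z_{21}.$$
Scaling a row or a column of $z$ scales $q$ by the same factor. Exchanging the rows, or the columns, multiplies $q$ by $\lambda$, because $\lambda^2=1$. Since permutation matrices have determinant 1 in characteristic 2, we get
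$$q(G_{ij}\,z\,H_{ij}^{\mathsf T})=\det(G_{ij})\det(H_{ij})\,\lambda^{\alpha_{ij}+\beta_{ij}}\,q(z).$$
So the local forms glue to a nonsingular form
$$q\colon (V\otimes W)_{R_2}\longrightarrow(\det V\otimes\det W)_{R_2}\otimes L_{\alpha+\beta}.$$

Let $(\mathcal A,\sigma,f)=\operatorname{Ad}(q)$. Its algebra is $\mathcal A_0\otimes_kR_2$. If this triple lifted to $X_{R_3}$, then the target of $q$ would lift by Lemma 2. Its first factor is constant, so $L_{\alpha+\beta}$ would lift. This contradicts Lemma 3.

It remains to identify the pair modulo $\varepsilon$, where $q=\det$. Locally the polar form is $b=\omega\otimes\omega$, with $\omega$ the standard alternating form in rank 2. The adjoint involution of $\omega$ is $a\mapsto \operatorname{Tr}(a)-a$, so $\sigma$ reduces to $\sigma_0$. The trace-zero $2\times 2$ matrices are spanned by the maps $a_x=\omega(x,-)x$ for $x=e_1,\,e_2,\,e_1+e_2$. We have $a_x\otimes a_y=b(x\otimes y,-)\,x\otimes y$, so by (a)
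$$f_{\det}(a_x\otimes a_y)=\det(xy^{\mathsf T})=0 .$$
By (c), $f$ reduces to $f_0$. ∎

**Remark.** The orthogonal sum of $d$ copies of $q$ takes values in the same line bundle. So there are also examples with constant algebra in every degree $4d$.

## 4. The algebras of Mackall and Ruether

The algebras in [MR, §4.1] are $\mathcal Q=\mathcal End(\mathcal V)$ and $\mathcal P=\mathcal End(\mathcal W)$. We recall the two bundles and check that they have the form required in Theorem 1. Let $e$ be the nonzero point of $\ker v$.

**The bundle $\mathcal W$.** It is associated with the representation $S_3=\mathrm{GL}_2(\mathbb F_2)\subset\mathrm{GL}_2(k)$ and the $S_3$-torsor $E\times E_2\to Y\to X$, where $E\to E_1$ is an isogeny of degree 3. The transpositions exchange the two eigenlines of a 3-cycle. So the representation is induced from a nontrivial character of $\mathbb Z/3$. Hence $\mathcal W=\pi_*N$, where $N=\mathrm{pr}_1^*K$ for a line bundle $K$ of order 3 on $E_1$.

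**The bundle $\mathcal V$.** It is a descent to $X$ of $\mathrm{pr}_1^*\mathcal V_1$, where $\mathcal V_1$ is the unique nonsplit extension
$$0\to\mathcal O_{E_1}\to\mathcal V_1\to\mathcal O_{E_1}(o)\to0 .$$

We have $\mathcal V_1\cong v_*\mathcal O_C(o)$. This is a familiar description (compare [Od]), and it is checked as follows. The section $1$ of $v_*\mathcal O_C(o)$ vanishes nowhere, since every fibre of $v$ contains a point other than $o$. The bundle $v_*\mathcal O_C$ has permutation transition matrices and hence trivial determinant, so $\det v_*\mathcal O_C(o)=\mathcal O_{E_1}(o)$. Thus $v_*\mathcal O_C(o)$ is an extension as above. It is nonsplit because $h^0(\mathcal O_C(o))=1$.

By adjunction,
$$\operatorname{End}(\mathcal V_1)=\operatorname{Hom}\big(\mathcal O_C(o)\oplus\mathcal O_C(e),\,\mathcal O_C(o)\big)=k.$$
So two descent data on $\mathrm{pr}_1^*\mathcal V_1$ differ by a scalar of square 1, and therefore coincide. The invariant divisor $\{o\}\times E_2\subset Z$ descends to $\widetilde X$; let $M$ be its line bundle. Flat base change gives $\pi^*p_*M\cong\mathrm{pr}_1^*\mathcal V_1$. Hence $\mathcal V\cong p_*M$.

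Theorem 1 therefore applies to $\mathcal A_0=\mathcal Q\otimes\mathcal P$. This completes the proof of [MR, Theorem 4.5].

## 5. Supplement: every deformation of $\mathcal Q\otimes\mathcal P$ lifts

In this section $(R,\mathfrak m)$ ranges over local Artinian $k$-algebras with residue field $k$. A functor of $R$ is *smooth* if it takes surjections to surjections. It is enough to test this on small extensions $R'\to R$, those whose kernel $I$ is killed by the maximal ideal.

**Proposition 4.** *The functor $\operatorname{Def}$ of deformations of the Azumaya algebra $\mathcal A_0=\mathcal Q\otimes\mathcal P$ is smooth.*

*Proof.* For a finite étale cover $u\colon S\to X$, put
$$T_S=1+\mathfrak m\otimes u_*\mathcal O_S,\qquad F_S(R)=H^1(X,T_S/T_X),\qquad \mathfrak t_S=u_*\mathcal O_S/\mathcal O_X .$$
The group $H^1(X,T_S)$ is $\widehat{\operatorname{Pic}}_S(R)$, the group of line bundles on $S_R$ that are trivial on $S$. A small extension gives an exact sequence
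$$H^1(\mathfrak t_S)\otimes I\to F_S(R')\to F_S(R)\to H^2(\mathfrak t_S)\otimes I. \tag{1}$$

*Step 1: $F_Y$ is smooth.* The map $w\mapsto w/\iota^*w$ and the norm give a sequence
$$1\to T_Y/T_X\to T_Y\to T_X\to1 .$$
It is exact, because its $\mathfrak m$-adic graded pieces are sums of copies of the exact sequence $0\to\mathfrak t_Y\to\pi_*\mathcal O_Y\to\mathcal O_X\to0$. We obtain an exact sequence
$$1+\mathfrak m\to F_Y(R)\to\widehat{\operatorname{Pic}}_Y(R)\xrightarrow{\ \mathrm{Nm}\ }\widehat{\operatorname{Pic}}_X(R).$$
So it suffices to show that $\ker\mathrm{Nm}$ is smooth. We have $\widehat{\operatorname{Pic}}_Y=\widehat J_1\times\widehat J_2$, where $J_i=\operatorname{Pic}^0_{E_i}$. We claim that the kernel is $\widehat J_1$.

Pull the normalized Poincaré bundle of $E_1$ back to $Y\times J_1$. It is inverted by $\iota^*$, so its norm is a descent of the trivial bundle on $Y\times J_1$. The descent datum is an element of $k$ of square 1, so the norm is trivial. Thus $\mathrm{Nm}$ kills $\widehat J_1$.

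Next restrict to the curve $B=(\{o\}\times E_2)/\iota\subset X$. The composite $\widehat J_2\to\widehat{\operatorname{Pic}}_X\to\widehat{\operatorname{Pic}}_B$ is the norm for $E_2\to B$. After identifying these curves with their Jacobians, this norm is the étale isogeny $E_2\to B$ itself. So $\mathrm{Nm}$ is injective on $\widehat J_2$, which proves the claim.

*Step 2: $F_Z$ is smooth.* The norm for $Z\to Y$ induces a map $F_Z\to F_Y$. It is compatible with (1) through the trace $\mathfrak t_Z\to\mathfrak t_Y$. The trace is surjective and $X$ is a surface, so $H^2(\mathfrak t_Z)\to H^2(\mathfrak t_Y)$ is surjective. The source is a quotient of $H^2(Z,\mathcal O_Z)=k$. The target is isomorphic to $H^2(X,\mathcal O_X)$, which is nonzero because Lemma 3 exhibits an obstructed line bundle. So the map is bijective. By Step 1, the last map in (1) vanishes for $S=Z$.

*Step 3: $H^1(\mathfrak t_Z)=H^1(\mathcal A_0/\mathcal O_X)$.* The cover $r\colon Z\to X$ is Galois of degree 4. Its group $\Gamma$ acts on the factor $C$ by $x\mapsto\pm x$ and $x\mapsto\pm x+e$. By §4, $\mathcal V\otimes\mathcal W=r_*\Lambda$, where $\Lambda$ is the pullback of $\mathcal O_C(o)\otimes v^*K\cong\mathcal O_C(s)$ for a point $s$ of order 3. Therefore
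$$\mathcal A_0=\bigoplus_{\gamma\in\Gamma}r_*\mathcal Hom(\gamma^*\Lambda,\Lambda),$$
and the term $\gamma=1$ is the subalgebra $r_*\mathcal O_Z$. The four points $\pm s,\ \pm s+e$ are distinct. So the other three terms come from nontrivial line bundles of degree 0 on $C$, and they have no cohomology by the Künneth formula.

*Step 4: conclusion.* Regluing $\mathcal A_0\otimes R$ by conjugation with a cocycle in $T_Z/T_X$ defines a map $F_Z(R)\to\operatorname{Def}(R)$. We show by induction on the length of $R$ that it is surjective.

Let $R'\to R$ be a small extension and let $\xi\in\operatorname{Def}(R')$. By induction its reduction comes from $F_Z(R)$, and so by Step 2 from some $\eta\in F_Z(R')$. Two lifts of an Azumaya algebra are locally isomorphic, with infinitesimal automorphism sheaf $(\mathcal A_0/\mathcal O_X)\otimes I$ (see [dJ, §3]). Hence $\xi$ differs from the image of $\eta$ by a class in $H^1(\mathcal A_0/\mathcal O_X)\otimes I$. By Step 3 and (1), we can correct $\eta$ by this class.

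Thus $\operatorname{Def}$ is a quotient of the smooth functor $F_Z$, and so it is smooth. ∎

## References

- [CF] B. Calmès and J. Fasel, *Groupes classiques*, in: Autour des schémas en groupes II, Panoramas et Synthèses 46 (2015), 1–133.
- [dJ] A. J. de Jong, *The period-index problem for the Brauer group of an algebraic surface*, Duke Math. J. 123 (2004), 71–94.
- [FMM] P. Fong, M. Maccan and L. Modin, *Generalizations of Igusa surfaces*, arXiv:2611.12201.
- [GNR1] P. Gille, E. Neher and C. Ruether, *Azumaya algebras and obstructions to quadratic pairs over a scheme*, Trans. Amer. Math. Soc. 378 (2025), 7199–7245.
- [GNR2] P. Gille, E. Neher and C. Ruether, *The norm functor over schemes*, preprint, 2024.
- [Ig] J. Igusa, *On some problems in abstract algebraic geometry*, Proc. Nat. Acad. Sci. USA 41 (1955), 964–967.
- [Je] S. T. Jensen, *Picard schemes of quotients by finite commutative group schemes*, Math. Scand. 42 (1978), 197–210.
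- [KMRT] M.-A. Knus, A. Merkurjev, M. Rost and J.-P. Tignol, *The Book of Involutions*, AMS Colloquium Publications 44, 1998.
- [MR] E. Mackall and C. Ruether, *On deformations of Azumaya algebras with quadratic pair*, arXiv:2504.02728.
- [Od] T. Oda, *Vector bundles on an elliptic curve*, Nagoya Math. J. 43 (1971), 41–72.
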